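\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{standingassumption}{Standing assumptions}

\def\d{{\mathrm d}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\eps{\varepsilon}
\def\loc{{\mathrm{loc}}}

\title[Stationary local equations: an elementary proof]{An elementary proof of the correspondence between stationary diffusions on regular trees and their local equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the correspondence, due to Lacker and Zhang, between homogeneous Markov invariant measures of interacting diffusions on a regular tree, stationary solutions of a two-dimensional local equation, and solutions of a fixed point problem. The original proof uses the mimicking theorem, an infinite-dimensional superposition principle, and a uniqueness theorem for stationary Fokker--Planck equations. We replace the first two by one elementary statement about stationary Markov chains, and the third by one energy estimate. The argument also reaches the endpoints of both integrability assumptions in the original theorems.
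\end{abstract}

\maketitle

\section{Introduction}

This paper concerns stationary solutions of the system of stochastic differential equations (SDEs)
\begin{equation}\label{SDE}
\d X^v_t=\beta_v(\bm X_t)\,\d t+\sqrt2\,\d W^v_t,\qquad
\beta_v(\bm x):=-U'(x_v)-\sum_{u\in N(v)}K'(x_v-x_u).
\end{equation}
The index $v$ runs over the infinite $m$-regular tree $\T_m$, the set $N(v)$ consists of the neighbors of $v$, and the $W^v$ are independent Brownian motions.

On a finite graph, the drift is a gradient, and the natural invariant measure has a density that factorizes over vertices and edges. That measure is a Markov random field and has all the symmetries of the graph. Lacker and Zhang \cite{LZ} showed that on $\T_m$ the invariant measures with these two properties are described by an autonomous equation for a single edge. Our purpose is to prove their result using only textbook tools.

\subsection{Main results}

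We keep the setting and the three definitions of \cite{LZ}.

\begin{standingassumption}
Let $m\ge2$ be an integer. The potentials $U,K:\R\to\R\cup\{\infty\}$ are finite a.e., $K$ is even, and $e^{-U}$ and $e^{-K}$ are locally absolutely continuous.
\end{standingassumption}

We set $U'$ and $K'$ to zero on the null sets where they do not exist. Thus $K'$ is odd, and $(e^{-U})'=-U'e^{-U}$ and $(e^{-K})'=-K'e^{-K}$ a.e.

\begin{definition}\label{def:SHM}
A weak solution $\bm X$ of \eqref{SDE} is a \emph{stationary homogeneous Markov (SHM) solution} if:
\begin{itemize}
\item The law of $\bm X_t$ does not depend on $t$, and $U'(X^v_0)$ and $K'(X^v_0-X^u_0)$ are integrable for each edge $(v,u)$.
\item This law is invariant under the automorphisms of $\T_m$.
\item For finite $A,B,\Sigma\subset\T_m$ such that $\Sigma$ meets all paths between $A$ and $B$, the restrictions $\bm X^A_0$ and $\bm X^B_0$ are conditionally independent given $\bm X^\Sigma_0$.
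\end{itemize}
\end{definition}

\begin{definition}\label{def:local}
The \emph{local equation} is the system
\begin{equation}\label{local}
\begin{split}
\d X_t&=-\big(U'(X_t)+K'(X_t-Y_t)+(m-1)\E[K'(X_t-Y_t)\,|\,X_t]\big)\d t+\sqrt2\,\d W_t,\\
\d Y_t&=-\big(U'(Y_t)+K'(Y_t-X_t)+(m-1)\E[K'(Y_t-X_t)\,|\,Y_t]\big)\d t+\sqrt2\,\d B_t,
\end{split}
\end{equation}
driven by a planar Brownian motion $(W,B)$. A weak solution is \emph{stationary symmetric} if $U'(X_0)$ and $K'(X_0-Y_0)$ are integrable and the law of $(X_t,Y_t)$ is constant in $t$ and invariant under exchange of the coordinates.
\end{definition}

\begin{definition}\label{def:fp}
A measurable $F:\R\to\R$ \emph{solves the fixed point problem} if $\int_\R e^{-U-mF}<\infty$ and, for some $C\in\R$,
\begin{equation}\label{fp}
\int_\R e^{-U(y)-K(x-y)-(m-1)F(y)}\,\d y=e^{C-F(x)}\quad\text{for a.e. }x.
\end{equation}
\end{definition}

To a function $F$ we associate
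\begin{equation}\label{V}
V(x,y):=U(x)+U(y)+K(x-y)+(m-1)\big(F(x)+F(y)\big),\qquad Z:=\int_{\R^2}e^{-V}.
\end{equation}
The correspondence consists of three implications.

\begin{theorem}\label{th:1}
For every SHM solution $\bm X$, the local equation has a stationary symmetric solution for which $(X_0,Y_0)$ has the law of $(X^v_0,X^u_0)$, for every edge $(v,u)$.
\end{theorem}

\begin{theorem}\label{th:2}
Consider a stationary symmetric solution $(X,Y)$ of the local equation, and let $f(x):=\E[K'(X_0-Y_0)\,|\,X_0=x]$. If $U',K',f\in L^2_\loc(\R)$, then $F(x):=\int_0^xf$ solves the fixed point problem, $0<Z<\infty$, and $(X_0,Y_0)$ has density $Z^{-1}e^{-V}$.
\end{theorem}

\begin{theorem}\label{th:3}
If $F$ solves the fixed point problem, then $0<Z<\infty$. If in addition
\begin{equation}\label{moment}
\int_{\R^2}\big(|U'(x)|+|K'(x-y)|\big)e^{-V(x,y)}\,\d x\,\d y<\infty,
\end{equation}
then there is an SHM solution in which $(X^v_0,X^u_0)$ has density $Z^{-1}e^{-V}$ for every edge $(v,u)$. Suppose further that
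\begin{equation}\label{tech}
x\mapsto\Big(\int_\R|K'(x-y)|^me^{-U(y)-mK(x-y)}\,\d y\Big)^{1/m}\quad\text{belongs to }L^1_\loc(\R).
\end{equation}
Then $F$ has a locally absolutely continuous version, and $F'(x)=\E[K'(X^v_0-X^u_0)\,|\,X^v_0=x]$ a.e.
\end{theorem}

These statements contain \cite[Theorems 1.4--1.6]{LZ}.\footnote{In the arXiv version, the last formula of Theorem 1.6 is printed with conditioning on $X^u_0$, which reverses its sign. The formula proved there is the one given here. A version of $F$ must be chosen because Definition \ref{def:fp} ignores null sets.} There, Theorem \ref{th:2} is proved with $L^q_\loc$ for some $q>2$ in place of $L^2_\loc$. Theorem \ref{th:3} is proved with $p$th moments in \eqref{moment} for some $p>1$, which is a stronger assumption since $Z<\infty$.

Each of the three proofs in \cite{LZ} depends on a substantial outside theorem. In order, these are the mimicking theorem \cite[Corollary 3.7]{BS}, the identification of stationary Fokker--Planck solutions with gradient drift \cite[Theorem 4.1.12]{BKRS}, and the superposition principle on $\R^\infty$ \cite[Theorem 7.1]{Tre}. Two observations let us do without them.

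First, to construct a stationary solution with law $\mu$, it is enough to find one short random step that preserves $\mu$ exactly and is close to an Euler step (Proposition \ref{pr:step}). For Theorem \ref{th:1}, the step is to run the given solution for a short time. For Theorem \ref{th:3}, it is a Metropolis move of finitely many coordinates. Neither proof involves a partial differential equation.

Second, the drift of the local equation is a sum of functions of $x$, $y$ and $x-y$, and stationarity forces each of these three variables to have a bounded density. This is enough to control the error made by mollifying the two-dimensional law. Theorem \ref{th:2} then follows from an energy estimate, without elliptic regularity theory.

The computations on the tree become shorter as well. The fixed point equation comes from comparing two formulas for the density of $X_0$, and the invariant measure is written without a root, which makes its homogeneity evident. Apart from basic measure theory and the calculus of weak derivatives, we use only It\^o's formula, the theorems of Prokhorov and Kolmogorov, and the Sobolev--Poincar\'e inequality on a disc.

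\begin{remark}
With first moments, \eqref{moment} is just the integrability already required in Definition \ref{def:local}. Hence every solution of the local equation covered by Theorem \ref{th:2} has the edge law of an SHM solution, with no extra moment assumption.
\end{remark}

\subsection{Related literature}

\subsubsection{Local equations}
The closest work is \cite{LZ}, and we know of no other proof of the correspondence in its generality. From that paper we take the conditioning computation in Section \ref{se:1}, the choice of invariant measure in Section \ref{se:3}, and the use of H\"older's inequality for the last claim of Theorem \ref{th:3}. Hu and Ramanan \cite{HR} study a related Markovian equation on a full neighborhood. Under regularity, growth and coercivity assumptions, they characterize its stationary laws through an H-theorem and connect them with the fixed points of \cite{LZ}.

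\subsubsection{Diffusions with prescribed marginals}
Passing to the limit in chains with the correct marginals is the strategy behind Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}. It also underlies the concatenation argument by which Brunick and Shreve \cite{BS} extended Gy\"ongy's theorem \cite{Gy}. Our proof of Theorem \ref{th:1} is a stationary, additive-noise form of their argument. Identifying the limit through continuous approximations of the drift is standard in proofs of superposition principles \cite{Fig,Tre}. That Metropolis chains approximate Langevin diffusions is also well known \cite{GM,RGG}; see \cite{MPS} for the comparison with an Euler scheme and \cite{DLMR} for nonsmooth targets. Here we use this approximation to prove existence of the diffusion.

\subsubsection{Stationary Fokker--Planck equations}
Mollifying an invariant measure to obtain an energy bound goes back at least to \cite{BR}, and the resulting error is a commutator in the spirit of \cite{DL}. Testing against a nonlinear function of a ratio of solutions, times a cutoff, is a standard route to uniqueness; see \cite{BRS} and \cite[Chapter 4]{BKRS}. We combine these devices with the bound on one-dimensional marginals.

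\subsubsection{Gibbs measures on trees}
Equation \eqref{fp} is a boundary law equation, and the passage from its solutions to tree-indexed Markov chains is classical \cite{Zac}, \cite[Chapter 12]{Geo}. A recent account for integer spins appears in \cite{AM}.

\subsection{Organization of the paper}
Section \ref{se:proofs} begins with the one-step criterion. Sections \ref{se:1}, \ref{se:2} and \ref{se:3} then prove Theorems \ref{th:1}, \ref{th:2} and \ref{th:3}.

\section{Connection between the three problems}\label{se:proofs}

We begin with the tool that produces all of our weak solutions. Let $I$ be a finite or countable set, let $\mu$ be a probability measure on $\R^I$, and let $b_i:\R^I\to\R$, $i\in I$, be $\mu$-integrable Borel functions.

A \emph{step of length $h>0$} is a triple $(S,\xi,S')$ of $\R^I$-valued random variables such that $S\sim\mu$, $S'\sim\mu$, and $\xi$ is a family of independent standard Gaussians, independent of $S$. Its \emph{residual} $D$ and its \emph{errors} $e_i$ are
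\[
D:=S'-S-\sqrt{2h}\,\xi,\qquad
e_i:=\E\Big|\frac1h\E[D^i\,|\,S]-b_i(S)\Big|+\frac1h\E\big[|D^i|\wedge|D^i|^2\big],
\]
with $e_i=\infty$ if $D^i$ is not integrable.

\begin{proposition}\label{pr:step}
Suppose that for each finite $\Lambda\subset I$ there are steps with $h\to0$ and $\max_{i\in\Lambda}e_i\to0$. Then the system
\[
\d Q^i_t=b_i(Q_t)\,\d t+\sqrt2\,\d W^i_t,\qquad i\in I,
\]
has a weak solution with $Q_t\sim\mu$ for all $t\ge0$.
\end{proposition}

\begin{proof}
By a diagonal choice, fix a sequence of steps along which $h\to0$ and $e_i\to0$ for every $i$. We iterate each of these steps. Take $S_0\sim\mu$ and, independently, independent Brownian motions $W=(W^i)_{i\in I}$. Put $\xi_k=(W_{(k+1)h}-W_{kh})/\sqrt h$. Using fresh randomness, draw $S_{k+1}$ from the conditional law of $S'$ given $(S,\xi)=(S_k,\xi_k)$. By induction, each $(S_k,\xi_k,S_{k+1})$ is a copy of the step. Call its residual $D_k$, and set
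\[
Q^h_t:=S_0+\int_0^tb(S_{\lfloor s/h\rfloor})\,\d s+\sqrt2\,W_t.
\]

\emph{The process $Q^h$ stays close to the chain.} For $n=\lfloor t/h\rfloor$,
\[
S_n-Q^h_{nh}=\sum_{k<n}\big(D_k-\E[D_k\,|\,S_k]\big)+\sum_{k<n}\big(\E[D_k\,|\,S_k]-hb(S_k)\big),
\]
read in any coordinate $i$ with $e_i<\infty$. The second sum has $L^1$ norm at most $te_i$. In the first, split $D^i_k$ into its parts on $\{|D^i_k|\le1\}$ and $\{|D^i_k|>1\}$, and center each given $S_k$. The centered small parts are martingale differences, so their sum has $L^2$ norm at most $\sqrt{te_i}$. The centered large parts contribute at most $2te_i$ in $L^1$. Adding the increment of $Q^h$ over $[nh,t]$, we get
\begin{equation}\label{close}
\E\big|Q^{h,i}_t-S^i_{\lfloor t/h\rfloor}\big|\le\sqrt{te_i}+3te_i+h\|b_i\|_{L^1(\mu)}+\sqrt{2h}\longrightarrow0,
\end{equation}
locally uniformly in $t$.

\emph{Compactness.} For any $M$, the expected $\delta$-modulus of continuity on $[0,t]$ of the integral term of $Q^{h,i}$ is at most $M\delta+t\int(|b_i|-M)^+\d\mu$. Thus each coordinate of $(Q^h,W)$ is tight in $C(\R_+)$, and a subsequence converges in law, in the product topology, to some $(Q,W)$. By \eqref{close}, $Q_t\sim\mu$ for every $t$. The increments of $W$ after time $t$ are independent of $(Q^h_s,W_s)_{s\le t}$, and independence survives weak limits. So $W$ is a family of independent Brownian motions for the filtration generated by $(Q,W)$.

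\emph{The limit solves the equation.} Fix $i$ and $t$, and write
\[
\Phi(g):=Q^i_t-Q^i_0-\int_0^tg(Q_s)\,\d s-\sqrt2\,W^i_t.
\]
Let $g$ be a bounded Lipschitz function of finitely many coordinates. Then $\Phi(g)$ is a continuous function of the paths, so weak convergence and \eqref{close} give
\[
\E|\Phi(g)|\le\liminf_{h\to0}\int_0^t\E\big|b_i(S_{\lfloor s/h\rfloor})-g(Q^h_s)\big|\,\d s= t\|b_i-g\|_{L^1(\mu)}.
\]
Since $Q_s\sim\mu$, it follows that $\E|\Phi(b_i)|\le2t\|b_i-g\|_{L^1(\mu)}$. Such functions $g$ are dense in $L^1(\mu)$, so $\Phi(b_i)=0$ a.s. By continuity this holds for all $t$ simultaneously.
\end{proof}

\subsection{From the infinite SDE to the local equation}\label{se:1}

We prove Theorem \ref{th:1}. Fix an edge $(v,u)$ and let $\mu$ be the law of $S:=(X^v_0,X^u_0)$. By homogeneity, $\mu$ is symmetric and is the same for all edges. Let $f(x)=\E[K'(X^v_0-X^u_0)\,|\,X^v_0=x]$. For $w\in N(v)\setminus\{u\}$, the Markov property and homogeneity give
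\[
\E[K'(X^v_0-X^w_0)\,|\,S]=\E[K'(X^v_0-X^w_0)\,|\,X^v_0]=f(X^v_0).
\]
The same holds with $u$ and $v$ exchanged. Hence $\E[(\beta_v,\beta_u)(\bm X_0)\,|\,S]=b(S)$, where
\begin{equation}\label{b}
b(x,y):=-\begin{pmatrix}U'(x)+K'(x-y)+(m-1)f(x)\\ U'(y)+K'(y-x)+(m-1)f(y)\end{pmatrix}.
\end{equation}

Take the step with $S'=(X^v_h,X^u_h)$ and $\xi=(W^v_h,W^u_h)/\sqrt h$. For $i\in\{v,u\}$, its residual is $D^i=\int_0^h\beta_i(\bm X_s)\,\d s$. For bounded continuous $g$, stationarity gives
\[
\E|\beta_i(\bm X_s)-\beta_i(\bm X_0)|\le2\E|(\beta_i-g)(\bm X_0)|+\E|g(\bm X_s)-g(\bm X_0)|.
\]
The first term on the right can be made arbitrarily small by the choice of $g$, and the second vanishes as $s\to0$. Therefore $D^i/h\to\beta_i(\bm X_0)$ in $L^1$. Conditioning on $S$ shows that the first term of $e_i$ tends to zero. The second equals $\E[|D^i/h|(1\wedge|D^i|)]$, which tends to zero by uniform integrability.

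Proposition \ref{pr:step} yields a process $(X,Y)$ with drift \eqref{b} and law $\mu$ at every time. For this process the conditional expectations in \eqref{local} are $f(X_t)$ and $f(Y_t)$, so it is the required solution. \hfill\qedsymbol

\subsection{From the local equation to the fixed point problem}\label{se:2}

We turn to Theorem \ref{th:2}. The function $U$ is locally absolutely continuous on the nonempty open set $\{U<\infty\}$. It would blow up at a finite endpoint of any component of this set, which $U'\in L^1_\loc$ forbids. So $U$, and likewise $K$, is finite and locally absolutely continuous on $\R$. Thus $V$ is continuous and lies in $H^1_\loc(\R^2)$.

By stationarity and symmetry, the drift of $(X,Y)$ is \eqref{b}, which we take as our version of $-\nabla V$. Put $S=(X_0,Y_0)$. Then $\E|\nabla V(S)|<\infty$, and It\^o's formula gives
\begin{equation}\label{stat}
\E[\Delta\varphi(S)]=\E[\nabla V(S)\cdot\nabla\varphi(S)]
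\end{equation}
for all bounded smooth $\varphi$ with bounded derivatives.

\begin{lemma}\label{le:1d}
For each nonzero $\ell\in\R^2$, the variable $\ell\cdot S$ has a bounded density. The density of $X_0$ is proportional to $e^{-U-mF}$.
\end{lemma}

\begin{proof}
For $g\in C_c^\infty(\R)$, apply \eqref{stat} to $\varphi(z)=\int_{-\infty}^{\ell\cdot z}g$ to get
\[
|\ell|^2\,\E[g'(\ell\cdot S)]=\E[g(\ell\cdot S)\,\ell\cdot\nabla V(S)].
\]
So the distributional derivative of the law of $\ell\cdot S$ is a finite signed measure. This law therefore has a density of bounded variation. For $\ell=(1,0)$, conditioning on $X_0$ shows that the density $\pi$ satisfies $\pi'=-(U'+mf)\pi$. Hence $\pi e^{U+mF}$ is constant.
\end{proof}

\begin{lemma}\label{le:2d}
The law of $S$ has a density proportional to $e^{-V}$.
\end{lemma}

\begin{proof}
Let $\zeta$ be independent of $S$, with a smooth density supported in the unit disc. For $0<\eps\le1$, let $\rho_\eps$ be the smooth bounded density of $S_\eps:=S+\eps\zeta$, and put
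\[
u:=e^V\rho_\eps,\qquad R:=\nabla V(S_\eps)-\nabla V(S).
\]
The function $u$ is continuous, nonnegative and in $H^1_\loc$. We show that it becomes constant as $\eps\to0$.

\emph{The mollified equation.} Fix $\chi\in C_c^\infty(\R^2;[0,1])$ and an open disc $O$ containing its support. Each coordinate of $R$ is a linear combination of terms $g(\ell\cdot S+\eps\ell\cdot\zeta)-g(\ell\cdot S)$, with $\ell\ne0$ and $g\in\{U',K',f\}\subset L^2_\loc$. By Lemma \ref{le:1d} and the continuity of translations in $L^2_\loc(\R)$,
\[
\delta^2:=\E\big[|R|^2\,1_{\{S_\eps\in O\}}\big]
\]
is finite and tends to zero with $\eps$. Now apply \eqref{stat} to $\varphi(\cdot+\eps\zeta)$ and average over $\zeta$. Since $e^{-V}\nabla u=\nabla\rho_\eps+\rho_\eps\nabla V$, an integration by parts gives
\begin{equation}\label{moll}
\int e^{-V}\nabla u\cdot\nabla\varphi=\E[R\cdot\nabla\varphi(S_\eps)],\qquad\varphi\in C_c^\infty(O).
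\end{equation}
Both sides are continuous in the $H^1$ norm of $\varphi$, so \eqref{moll} extends to $\varphi\in H^1_0(O)$.

\emph{The energy estimate.} Let $\psi(t)=1-(1+t)^{-1/2}$ and $\Psi(t)=\int_0^t\psi$. For $t\ge0$ we have $0\le\psi(t)\le1$, $0\le\Psi(t)\le t$ and $0\le t\psi'(t)\le1$. Take $\varphi=\chi\psi(u)$ in \eqref{moll}, and on the left integrate the term containing $\psi(u)\nabla u=\nabla\Psi(u)$ by parts. The result is
\begin{align*}
A:=\int\chi\psi'(u)|\nabla u|^2e^{-V}
&=\int\Psi(u)e^{-V}(\Delta\chi-\nabla V\cdot\nabla\chi)\\
&\quad+\E\big[R\cdot(\psi(u)\nabla\chi)(S_\eps)\big]+\E\big[R\cdot(\chi\psi'(u)\nabla u)(S_\eps)\big].
\end{align*}
Write $\kappa=\|\Delta\chi\|_\infty+\|\nabla\chi\|_\infty\E|\nabla V(S)|$. Since $\Psi(u)e^{-V}\le\rho_\eps$, the first term on the right is at most $\kappa+\delta\|\nabla\chi\|_\infty$. The second is at most $\delta\|\nabla\chi\|_\infty$. The third is at most $\delta\sqrt A$, by Cauchy--Schwarz and the bound $\psi'(u)\rho_\eps\le e^{-V}$. As $A$ is finite and $\delta\to0$, we obtain
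\begin{equation}\label{energy}
\limsup_{\eps\to0}A\le\kappa.
\end{equation}

\emph{Conclusion.} Let $B$ be an open disc centered at the origin. By dilating a fixed cutoff, we can have $\chi=1$ on $B$ with $\kappa$ arbitrarily small. The function $w=(1+u)^{1/4}$ satisfies $8|\nabla w|^2=\psi'(u)|\nabla u|^2$, so \eqref{energy} implies $\|\nabla w\|_{L^2(B)}\to0$. The planar Sobolev--Poincar\'e inequality states that
\[
\|w-\bar w\|_{L^4(B)}\le C_B\|\nabla w\|_{L^2(B)},
\]
where $\bar w$ is the mean of $w$ over $B$. These means are bounded in $\eps$, because $\int_Bu\le\sup_Be^V$. Along a subsequence, then, $w$ converges to a constant in $L^4(B)$, and $u=w^4-1$ converges to a constant $c$ in $L^1(B)$. Since $S_\eps\to S$, the law of $S$ has density $ce^{-V}$ on $B$. The discs are nested, so $c$ does not depend on $B$.
\end{proof}

Lemma \ref{le:2d} shows that $0<Z<\infty$ and that $S$ has density $Z^{-1}e^{-V}$. Lemma \ref{le:1d} then shows that $e^{-U(x)-mF(x)}$ is integrable and is a.e.\ a positive multiple of $\int e^{-V(x,y)}\d y$. Dividing by $e^{-U(x)-(m-1)F(x)}$ gives \eqref{fp}. \hfill\qedsymbol

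\subsection{From the fixed point problem to the infinite SDE}\label{se:3}

It remains to prove Theorem \ref{th:3}.

\medskip\noindent\textbf{The measure.}
For a finite nonempty connected set $T\subset\T_m$, let $E(T)$ be its set of edges, and define a function on $\R^T$ by
\[
q_T(x):=\exp\Big(-\sum_{v\in T}\big(U(x_v)+|N(v)\setminus T|\,F(x_v)\big)-\sum_{\{u,v\}\in E(T)}K(x_u-x_v)\Big).
\]
If $|T|\ge2$ and $w$ is a leaf of $T$, then \eqref{fp} says that $\int q_T\,\d x_w=e^Cq_{T\setminus\{w\}}$ a.e. For a single vertex, $q_T=e^{-U-mF}$ has a finite positive integral. Every subtree of $T$ is reached by deleting leaves. Hence each $q_T$ can be normalized to a probability density $p_T$, and these densities are consistent. By Kolmogorov's theorem they are the marginals of a probability measure $\mu$ on $\R^{\T_m}$.

For an edge, $q_T=e^{-V}$. Thus $0<Z<\infty$, the edge marginals of $\mu$ are as claimed, and \eqref{moment} is the integrability required in Definition \ref{def:SHM}. In particular $\beta_v\in L^1(\mu)$. Automorphisms merely relabel the variables in the formula for $q_T$, so $\mu$ is homogeneous. Given $A,B,\Sigma$ as in Definition \ref{def:SHM}, choose $T$ containing all three. With $x_\Sigma$ fixed, $p_T$ factorizes over the components of $T\setminus\Sigma$, none of which meets both $A$ and $B$. This proves the Markov property.

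\medskip\noindent\textbf{The dynamics.}
We verify the hypothesis of Proposition \ref{pr:step} for $\mu$ and $b=\beta$. Given a finite set $\Lambda$, choose $T$ containing $\Lambda$ and all its neighbors, and write $p=p_T$. For $v\in\Lambda$, the variable $x_v$ enters $p$ only through the locally absolutely continuous factor $e^{-U(x_v)}\prod_{u\in N(v)}e^{-K(x_v-x_u)}$. Hence, in the weak sense,
\begin{equation}\label{score}
\partial_vp=\beta_vp\in L^1(\R^T),\qquad v\in\Lambda.
\end{equation}
For $z\in\R^T$ vanishing off $\Lambda$, write $\partial_zp=\sum_{v\in\Lambda}z_v\partial_vp$. Then $p(\cdot+\eps z)-p=\int_0^\eps\partial_zp(\cdot+sz)\,\d s$ in $L^1$. So $r_\eps(x,z):=\eps^{-1}(p(x)-p(x+\eps z))^+$ satisfies
\begin{equation}\label{r}
\|r_\eps(\cdot,z)\|_{L^1}\le c|z|,\qquad r_\eps(\cdot,z)\to(\partial_zp)^-\quad\text{in }L^1\text{ as }\eps\to0,
\end{equation}
where $a^\pm=\max(\pm a,0)$ and $c$ does not depend on $\eps$ or $z$.

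Take $S\sim\mu$ and an independent standard Gaussian family $\xi$. Put $\eps=\sqrt{2h}$ and $\eta=(\xi^v1_{\{v\in\Lambda\}})_{v\in T}$. From $x=S^T$, propose a move to $x+\eps\eta$. Accept it with probability $1\wedge(p(x+\eps\eta)/p(x))$, and otherwise stay at $x$. Let $(S')^T$ be the outcome. Given $\eta=z$, its density is
\[
p(x)-\min\{p(x),p(x+\eps z)\}+\min\{p(x),p(x-\eps z)\}.
\]
This averages to $p(x)$ because $\eta$ is symmetric. Draw the other coordinates of $S'$ from their conditional law under $\mu$ given $(S')^T$. Then $S'\sim\mu$, so $(S,\xi,S')$ is a step.

For $v\in\Lambda$, the residual $D^v$ equals $-\eps\eta^v$ if the move is rejected and $0$ otherwise. Given $S$ and $\xi$, rejection has probability $\eps r_\eps(S^T,\eta)/p(S^T)$. By \eqref{r},
\[
h^{-1}\E|D^v|^2=2\eps\,\E\big[|\eta^v|^2\,\|r_\eps(\cdot,\eta)\|_{L^1}\big]\longrightarrow0.
\]
Moreover, $h^{-1}\E[D^v\,|\,S]=g_\eps(S^T)$, where by \eqref{r} and dominated convergence
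\[
g_\eps p=-2\,\E[\eta^vr_\eps(\cdot,\eta)]\longrightarrow-2\,\E[\eta^v(\partial_\eta p)^-]=\E[\eta^v\partial_\eta p]=\partial_vp\quad\text{in }L^1(\R^T).
\]
The next-to-last equality uses the symmetry $\eta\mapsto-\eta$. By \eqref{score}, this convergence says that $\E|g_\eps(S^T)-\beta_v(S)|\to0$. Thus $e_v\to0$ for each $v\in\Lambda$. Proposition \ref{pr:step} gives a weak solution of \eqref{SDE} with law $\mu$ at all times, and by the properties of $\mu$ it is an SHM solution.

\medskip\noindent\textbf{The derivative of $F$.}
Assume \eqref{tech}. Let $H(x)\in(0,\infty]$ be the left side of \eqref{fp}, and let $J(x)$ be the same integral with the extra factor $K'(x-y)$. By H\"older's inequality, the integral of the absolute value of the integrand of $J(x)$ is at most $(\int e^{-U-mF})^{(m-1)/m}$ times the function in \eqref{tech}. It is therefore locally integrable in $x$. Choose $x_0$ with $H(x_0)<\infty$. Since $(e^{-K})'=-K'e^{-K}$, Fubini's theorem gives $H(x)=H(x_0)-\int_{x_0}^xJ$ for all $x$. So $C-\log H$ is a locally absolutely continuous version of $F$, and for a.e.\ $x$ its derivative is
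\[
\frac{J(x)}{H(x)}=\frac{\int K'(x-y)e^{-V(x,y)}\,\d y}{\int e^{-V(x,y)}\,\d y}=\E[K'(X^v_0-X^u_0)\,|\,X^v_0=x].
\]
This completes the proof of Theorem \ref{th:3}. \hfill\qedsymbol

\end{document}
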